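\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\En}{\mathrm{En}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\nod}{\mathrm{nod}}

\begin{document}

\title[Coble surfaces and nodal Enriques surfaces]{A short proof of rationality for the moduli of Coble surfaces and of nodal Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show, by one count of roots and one Weierstrass normal form, that the moduli spaces of complex Coble surfaces and of nodal Enriques surfaces are birational to weighted projective spaces.
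\end{abstract}
\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Dolgachev and Kond\=o \cite{DK} that the coarse moduli spaces $\calM_{\Co}$ of complex Coble surfaces and $\calM_{\En}^{\nod}$ of complex nodal Enriques surfaces are rational. By a Coble surface we mean the blow-up of the plane at the nodes of an irreducible ten-nodal sextic. A nodal Enriques surface is one that carries a smooth rational curve. Both spaces have dimension 9 and classify abstract surfaces: no polarization or contraction to the plane is part of the data.

The idea is as follows. Both spaces are birational to divisors in the period space of Enriques surfaces. Gluing the root lattice $D_8$ to a rescaled period lattice maps this period space to the moduli space of elliptic K3 surfaces. The root system $D_8$ grows to $D_9$ along the first divisor and to $D_8+A_1$ along the second. By completing a square, we bring the corresponding elliptic surfaces to the forms
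\begin{align*}
y^2&=x^3+(t^3+a_1t+a_0)x^2+(b_2t^2+b_1t+b_0)x+c_4t^4+\dots+c_0,\\
y^2&=x^3+(t^3+a_2t^2+a_1t+a_0)x^2+(b_3t^3+b_2t^2+b_1t)x+c_5t^5+\dots+c_2t^2.
\end{align*}
In each case the ten coefficients are unique up to a weighted scaling, and rationality follows.

The proof in \cite{DK} runs in the other direction, from equations to periods, and takes four steps for each of the two spaces. A moduli space of cuspidal quintics is shown to be rational by the theorem of Miyata and Vinberg. The associated double planes are resolved, and their Picard and transcendental lattices are determined. A Torelli theorem is deduced for this family. Finally, two orthogonal groups are compared. Starting from the periods lets us replace these steps, for both spaces at once, by a computation with polynomials (Lemma \ref{normal}) and a count of roots (Lemma \ref{roots}). No Picard lattice has to be computed from a projective model, and no invariant theory is needed. We still rely on the classical theory of periods, in the form recalled in Sections \ref{prelim} and \ref{moduli}.

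Several ingredients come from earlier work. The rescaling of the period lattice and its link with $D_8$ are Kond\=o's \cite{Ko}; see also \cite[\S 2]{GH}. Our auxiliary K3 surfaces are those of \cite{DK}, where the elliptic fibrations serve to identify Picard lattices. Weierstrass equations of the above shape, and weighted projective moduli spaces for $U\oplus D_8$-polarized K3 surfaces and related families, appear in the work of Clingher, Malmendier and Williams \cite{CMW1,CMW2}. The Coble case also follows from Vinberg's stronger theorem that the algebra of automorphic forms for $\Or^+_{2,9}(\bbZ)$ is free \cite{Vi}, which Wang and Williams reproved with Jacobi forms \cite{WW1}. Their free algebras of meromorphic forms \cite{WW2} include one for the lattice $U^{\oplus2}\oplus D_6\oplus A_1$ that underlies the nodal case. We use none of the rationality or structure theorems of these papers.

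\section{Preliminaries}\label{prelim}

We write $U$ for the hyperbolic plane and take root lattices to be negative definite. A \emph{root} is a vector of norm $-2$. The roots of $D_m$ are $\pm\varepsilon_i\pm\varepsilon_k$ ($i\ne k$), where $\varepsilon_1,\dots,\varepsilon_m$ are orthogonal vectors of norm $-1$. For a lattice $L$, we write $L(m)$ for $L$ with its form multiplied by $m$, $L^*$ for its dual, and $A_L=L^*/L$. If $L$ is even, the norm induces a quadratic form $A_L\to\bbQ/2\bbZ$. If $L$ has signature $(2,n)$, we put
$$\calD(L)=\{[\omega]\in\bbP(L\otimes\bbC):\ \omega\cdot\omega=0,\ \omega\cdot\bar\omega>0\},\qquad \calF(L)=\calD(L)/\Or(L).$$
These quotients are quasi-projective, and the maps between them that come from embeddings of lattices are algebraic \cite{BB,Bo}.

We shall use a standard criterion.
\begin{itemize}
\item[(B)] A morphism from an irreducible complex variety that is injective outside a countable union $\Sigma$ of proper closed subvarieties is birational onto the closure of its image.
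\end{itemize}
Indeed, no curve through a point outside $\Sigma$ is contracted, so the morphism is generically finite. A very general fibre therefore avoids $\Sigma$, and so it is a single point.

An \emph{elliptic K3 surface} $X$ always comes with a fibration over $\bbP^1$ and a section, and isomorphisms respect both. The reducible fibres correspond to the singular points of the Weierstrass model, and we name them by the types of these points. Thus $D_m$ is Kodaira's $I^*_{m-4}$. The orthogonal complement of the fibre and the section in $H^2(X,\bbZ)$ is the even unimodular lattice $\Lambda$ of signature $(2,18)$. We need three classical facts. The first is the Torelli theorem together with the surjectivity of the period map (see \cite{CD}, \cite[Ch.~7]{OO}). For the other two see \cite{Mi,SS}, and \cite{Bo} for algebraicity.

\begin{itemize}
\item[(E1)] The period map is a bijection from the set of isomorphism classes of elliptic K3 surfaces to $\calF(\Lambda)$.
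\item[(E2)] The reducible fibres of the surface with period $[\omega]$ correspond, with their types, to the irreducible components of the system of roots of $\Lambda$ orthogonal to $\omega$.
\item[(E3)] Given a coordinate $t$ on the base, $X$ has a minimal Weierstrass equation
$$y^2=x^3+p(t)x+q(t),\qquad \deg p\le 8,\quad \deg q\le 12,$$
unique up to $(p,q)\mapsto(\mu^2p,\mu^3q)$ with $\mu\in\bbC^*$. The pairs $(p,q)$ that occur form a Zariski open set, on which the period map is a morphism. For $m\ge5$, the fibre at $t=\infty$ has type $D_m$ if and only if
$$\deg p=6,\qquad \deg q=9,\qquad \deg(4p^3+27q^2)=22-m.$$
\end{itemize}

\section{Two divisors in the period space of Enriques surfaces}\label{moduli}

The period lattice of Enriques surfaces is
$$N=U\oplus U(2)\oplus E_8(2).$$
Let $e,f$ and $e',f'$ be the standard isotropic bases of the first two summands, and put
$$\delta_{\Co}=e-f,\qquad \delta_{\nod}=e'-f'.$$
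Then $\delta_{\Co}^2=-2$, $\delta_{\nod}^2=-4$ and $\delta_{\nod}/2\in N^*$.

Let $\delta$ be one of these two vectors. The image in $\calF(N)$ of $\{[\omega]\in\calD(N):\omega\cdot\delta=0\}$ is a Heegner divisor, which we denote by $Z_{\Co}$ or $Z_{\nod}$. It has dimension 9. It is irreducible, because changing the sign of the hyperbolic summand not containing $\delta$ exchanges the two components of $\calD(\delta^\perp)$. We call $[\omega]$, and its image in the divisor, \emph{general} if $\omega^\perp\cap N=\bbZ\delta$. The remaining points lie in countably many proper closed subvarieties of the divisor.

The following is well known. We recall how it follows from the Torelli theorems.

\begin{proposition}\label{divisors}
The spaces $\calM_{\En}^{\nod}$ and $\calM_{\Co}$ are birational to $Z_{\nod}$ and $Z_{\Co}$, respectively.
\end{proposition}

\begin{proof}
By Horikawa and Namikawa \cite{Ho,Na}, the moduli space of Enriques surfaces is the open subset of $\calF(N)$ formed by the periods orthogonal to no root of $N$. A surface is nodal exactly when its period is orthogonal to some $v\in N$ with $v^2=-4$ and $v/2\in N^*$, and such vectors form a single $\Or(N)$-orbit (\cite[Theorem 2.15 and \S 6]{Na}; see also \cite[\S3]{GH}). Hence $\calM_{\En}^{\nod}$ is an open subset of $Z_{\nod}$ containing the general points.

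On a Coble surface $S$, the proper transform of the sextic is the only member of $|-2K_S|$. The double cover branched along it is a K3 surface with an involution whose fixed locus is one smooth rational curve. This pair and $S$ determine each other. The anti-invariant lattice of any such pair is isomorphic to
$$N_0=\langle2\rangle\oplus U(2)\oplus E_8(2)=\delta_{\Co}^\perp$$
by \cite[Theorem 4.2.2]{N2}, and the period map identifies the coarse moduli space of such pairs with a dense open subset of $\calF(N_0)$ (\cite[Theorem 1.8]{Yo}; see also \cite{MS} and \cite[\S4.1]{Ma}). Ten-nodal sextics have $27-10-8=9$ moduli, and a surface has at most countably many contractions to the plane up to projective equivalence. So $\calM_{\Co}$ is birational to $\calF(N_0)$.

The vector $h=e+f$ is characteristic in the unimodular lattice $N_0(1/2)$, so every $g\in\Or(N_0)$ satisfies $g(h)\in h+2N_0$. Since $N$ is generated by $N_0$ and $e=(h+\delta_{\Co})/2$, the isometry $g$ extends to $N$ by fixing $\delta_{\Co}$. This gives a surjection $\calF(N_0)\to Z_{\Co}$. An isometry of $N$ carrying one general period to another preserves $\bbZ\delta_{\Co}$, and hence $N_0$. By (B), the surjection is birational.
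\end{proof}

\section{Elliptic K3 surfaces with a fibre of type $D_8$ or $D_9$}

Let $V\cong\bbC^{13}$ be the space of polynomials
$$F=x^3+a(t)x^2+b(t)x+c(t),\qquad a\text{ monic of degree }3,\quad \deg b\le3,\quad \deg c\le5.$$
Its coordinates are the coefficients $a_i,b_i,c_i$ of $t^i$ in $a,b,c$, with $a_3=1$ omitted. The substitution $x\mapsto x-a/3$ turns $y^2=F$ into $y^2=x^3+px+q$, where
\begin{equation}\label{pq}
p=b-\tfrac13a^2,\qquad q=c-\tfrac13ab+\tfrac2{27}a^3.
\end{equation}
We say that $F$ \emph{defines} an elliptic K3 surface $X$ if this is an equation of $X$ as in (E3). From \eqref{pq} we get
\begin{align}
4p^3+27q^2&=c\,(4a^3-18ab+27c)+b^2(4b-a^2),\label{disc}\\
9q+2ap&=9c-ab.\label{lin}
\end{align}
The substitutions
$$F(t,x)\longmapsto\lambda^{-9}F(\lambda t+t_0,\ \lambda^3x+x_0),\qquad \lambda\in\bbC^*,\quad t_0,x_0\in\bbC,$$
form a group $G$ acting on $V$. They preserve the isomorphism class of the surface and the condition $c_5=0$. Each of them is a \emph{scaling} ($t_0=x_0=0$) followed by a \emph{translation} ($\lambda=1$).

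\begin{lemma}\label{normal}
Let $X$ be an elliptic K3 surface with exactly one fibre of type $D$, and suppose that this type is $D_m$ with $m=8$ or $9$. Then the polynomials in $V$ that define $X$ form exactly one $G$-orbit, and they satisfy $\deg c=13-m$.
\end{lemma}

\begin{proof}
Put the fibre at $t=\infty$. By (E3), $p$ and $q$ have degrees 6 and 9, and the leading terms of $4p^3$ and $27q^2$ cancel. We may therefore rescale so that the leading coefficients of $p$ and $q$ are $-1/3$ and $2/27$. Complete the square: choose a monic cubic $a$ with $\deg(a^2+3p)\le2$. Define $b$ and $c$ by \eqref{pq}, so that $\deg b\le2$ and $\deg c\le8$. In \eqref{disc}, the factor multiplying $c$ has degree 9, the last summand has degree at most 10, and the left side has degree $22-m\ge13$. Hence $\deg c=13-m$, and we have found an $F\in V$ that defines $X$.

Now let $F,F'\in V$ both define $X$. By \eqref{pq}, \eqref{disc} and (E3), both equations have a fibre of type $D$ at infinity. As $X$ has only one such fibre, the two coordinates on the base differ by an affine transformation. After acting by $G$ we may assume that they agree. Then $(p',q')=(\mu^2p,\mu^3q)$, and the leading coefficients give $\mu=1$. By \eqref{lin}, the polynomial $(a'-a)p$ has degree at most $6=\deg p$. So $a'-a$ is a constant $3x_0$, and $F'(t,x)=F(t,x+x_0)$.
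\end{proof}

A scaling multiplies $a_i,b_i,c_i$ by $\lambda^{i-3},\lambda^{i-6},\lambda^{i-9}$. The scalings thus preserve the ten-dimensional subspaces
$$V_{\Co}=\{a_2=b_3=c_5=0\},\qquad V_{\nod}=\{b_0=c_0=c_1=0\}.$$
After removal of the origin, which defines no K3 surface by \eqref{disc}, their quotients are the weighted projective spaces
$$P_{\Co}=\bbP(2,3,4,5,5,6,6,7,8,9),\qquad P_{\nod}=\bbP(1,2,3,3,4,4,5,5,6,7).$$

\begin{proposition}\label{unique}
An elliptic K3 surface whose configuration of reducible fibres is $D_9$ (resp.\ $D_8+A_1$) is defined by exactly one point of $P_{\Co}$ (resp.\ $P_{\nod}$).
\end{proposition}

\begin{proof}
By Lemma \ref{normal}, it suffices to show that each $F\in V$ defining the surface has exactly one translate in $V_{\Co}$ (resp.\ $V_{\nod}$).

In the first case $c_5=0$ already holds. A translation adds $3t_0$ to $a_2$ and $2x_0$ to $b_3$, so exactly one translation makes both vanish.

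In the second case the affine surface $y^2=F$ has exactly one singular point, the one of type $A_1$, and it lies on $y=0$. The equations $b_0=c_0=c_1=0$ say precisely that this point is at $t=x=0$.
\end{proof}

\section{Proof of the rationality}

Following Kond\=o, put
$$T=N^*(2)\cong U(2)\oplus U\oplus E_8.$$
Then $\Or(T)=\Or(N)$ and $\calD(T)=\calD(N)$. The dual $T^*$ consists of the vectors $v/2$ with $v\in N$. The norm of $v/2$ in $T^*$ is $v^2/2$, where $v^2$ is computed in $N$.

Both $A_T$ and $A_{D_8}$ are isomorphic to $(\bbZ/2\bbZ)^2$, with one class of odd norm and three of even norm. Fix an isomorphism $\gamma:A_T\to A_{D_8}$ matching the odd classes. The glued lattice
$$\{(u,w)\in T^*\oplus D_8^*:\ \gamma(u+T)=w+D_8\}$$
is even and contains $T\oplus D_8$ with index 4. It is therefore unimodular of signature $(2,18)$, and we identify it with $\Lambda$. The orthogonal complement of $D_8$ in it is $T$.

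An isometry of $T$ either acts trivially on $A_T$ or exchanges the two nonzero even classes. The sign change of $\varepsilon_8$ makes the same exchange in $A_{D_8}$. So every isometry of $T$ extends to $\Lambda$, and the inclusion $\calD(T)\subset\calD(\Lambda)$ induces a morphism
$$j:\calF(N)\longrightarrow\calF(\Lambda).$$

\begin{lemma}\label{roots}
Let $[\omega]$ be a general period for $\delta=\delta_{\Co}$ (resp.\ $\delta_{\nod}$). Then the roots of $\Lambda$ orthogonal to $\omega$ form a system of type $D_9$ (resp.\ $D_8+A_1$). Moreover, $j$ is injective on the set of general points of $Z_{\Co}$ (resp.\ $Z_{\nod}$).
\end{lemma}

\begin{proof}
These roots are the vectors $(v/2,w)\in\Lambda$ with
$$v\in\bbZ\delta,\qquad v^2/2+w^2=-2.$$
For $v=0$ we get the roots of $D_8$. Otherwise $v=\pm\delta$, since $w^2\le0$.

If $\delta=\delta_{\Co}$, then $w^2=-1$, that is, $w=\pm\varepsilon_i$. All the vectors $(\pm\delta/2,\pm\varepsilon_i)$ lie in $\Lambda$, because both components have odd norm. Setting $\varepsilon_9=\delta/2$, we obtain $D_9$.

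If $\delta=\delta_{\nod}$, then $w=0$. The vectors $(\pm\delta/2,0)$ lie in $\Lambda$, because $\delta/2\in N^*$. We obtain $D_8+A_1$.

In both cases the set of roots depends only on $\delta$. So an isometry $g\in\Or(\Lambda)$ that carries $[\omega]$ to another general period $[\omega']$ preserves this set. In the nodal case $g$ then preserves $D_8$. In the Coble case $g$ acts on $\varepsilon_1,\dots,\varepsilon_9$ by a signed permutation. If $g(\varepsilon_9)=\pm\varepsilon_i$ with $i\ne9$, we compose $g$ with the reflection in the root $\varepsilon_i-\varepsilon_9$, which fixes $\omega'$; the result preserves $D_8$. Thus in both cases we may assume that $g$ preserves $T=D_8^\perp$. Hence $[\omega]$ and $[\omega']$ are equivalent under $\Or(T)=\Or(N)$.
\end{proof}

\begin{theorem}\label{main}
The moduli space $\calM_{\Co}$ is birational to $P_{\Co}$, and $\calM_{\En}^{\nod}$ is birational to $P_{\nod}$. In particular, both are rational.
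\end{theorem}

\begin{proof}
Let $(Z,P)$ be $(Z_{\Co},P_{\Co})$ or $(Z_{\nod},P_{\nod})$. Let $Z^\circ$ be the set of general points of $Z$, and let $Y$ be the closure of $j(Z)$ in $\calF(\Lambda)$. By Lemma \ref{roots} and (B), the map $j:Z\to Y$ is birational. In particular, $\dim Y=9$.

By (E3), the points of $P$ that define K3 surfaces form an open set $P'$ with a period morphism $\pi:P'\to\calF(\Lambda)$. By (E1), (E2) and Lemma \ref{roots}, each point of $j(Z^\circ)$ is the period of a unique elliptic K3 surface, whose reducible fibres are as in Proposition \ref{unique}. That point therefore has exactly one preimage under $\pi$.

Since $j(Z^\circ)$ is dense in $Y$, the closure of $\pi(P')$ contains $Y$. It equals $Y$, because $P'$ is irreducible of dimension 9. Thus $\pi:P'\to Y$ is dominant and generically finite, and its fibres over a dense set are single points. So $\pi$ is birational. Hence $Z$ is birational to $P$, and Proposition \ref{divisors} gives the first assertion. Weighted projective spaces are toric, hence rational.
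\end{proof}

\begin{remark}
The same argument applies with $\delta=0$ and $Z=\calF(N)$. The root system is then $D_8$, and the subspace of $V$ is $\{a_2=b_3=0\}$. This recovers Kond\=o's theorem \cite{Ko} that the moduli space of all Enriques surfaces is rational: it is birational to $\bbP(2,3,4,4,5,5,6,6,7,8,9)$. After doubling, these are the weights of the generators of the corresponding algebra of modular forms \cite{Vi,WW1}.
\end{remark}

\begin{thebibliography}{CMW2}

\bibitem[BB]{BB} W. L. Baily and A. Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. \textbf{84} (1966), 442--528.

\bibitem[Bo]{Bo} A. Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. \textbf{6} (1972), 543--560.

\bibitem[CD]{CD} A. Clingher and C. F. Doran, \emph{On K3 surfaces with large complex structure}, Adv. Math. \textbf{215} (2007), 504--539.

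\bibitem[CMW1]{CMW1} A. Clingher, A. Malmendier and B. Williams, \emph{On the Vinberg family of K3 surfaces}, arXiv:2606.07849.

\bibitem[CMW2]{CMW2} A. Clingher, A. Malmendier and B. Williams, \emph{Orthogonal modular forms and E-string limits for $U\oplus D_8(-1)$-polarized K3 surfaces}, arXiv:2609.37420.

\bibitem[DK]{DK} I. Dolgachev and S. Kond\=o, \emph{The rationality of the moduli spaces of Coble surfaces and of nodal Enriques surfaces}, Izv. Math. \textbf{77} (2013), 509--524.

\bibitem[GH]{GH} V. Gritsenko and K. Hulek, \emph{Moduli of polarized Enriques surfaces}, in: K3 surfaces and their moduli, Progr. Math. \textbf{315}, Birkh\"auser, 2016, 55--72.

\bibitem[Ho]{Ho} E. Horikawa, \emph{On the periods of Enriques surfaces I, II}, Math. Ann. \textbf{234} (1978), 73--88; \textbf{235} (1978), 217--246.

\bibitem[Ko]{Ko} S. Kond\=o, \emph{The rationality of the moduli space of Enriques surfaces}, Compositio Math. \textbf{91} (1994), 159--173.

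\bibitem[Ma]{Ma} S. Ma, \emph{Rationality of the moduli spaces of 2-elementary K3 surfaces}, J. Algebraic Geom. \textbf{24} (2015), 81--158.

\bibitem[Mi]{Mi} R. Miranda, \emph{The basic theory of elliptic surfaces}, ETS Editrice, Pisa, 1989.

\bibitem[MS]{MS} D. R. Morrison and M.-H. Saito, \emph{Cremona transformations and degrees of period maps for K3 surfaces with ordinary double points}, Adv. Stud. Pure Math. \textbf{10} (1987), 477--513.

\bibitem[Na]{Na} Y. Namikawa, \emph{Periods of Enriques surfaces}, Math. Ann. \textbf{270} (1985), 201--222.

\bibitem[Ni]{N2} V. V. Nikulin, \emph{Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by 2-reflections}, J. Soviet Math. \textbf{22} (1983), 1401--1475.

\bibitem[OO]{OO} Y. Odaka and Y. Oshima, \emph{Collapsing K3 surfaces, tropical geometry and moduli compactifications of Satake, Morgan--Shalen type}, MSJ Memoirs \textbf{40}, Math. Soc. Japan, 2021.

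\bibitem[SS]{SS} M. Sch\"utt and T. Shioda, \emph{Mordell--Weil lattices}, Springer, 2019.

\bibitem[Vi]{Vi} \`E. B. Vinberg, \emph{On some free algebras of automorphic forms}, Funct. Anal. Appl. \textbf{52} (2018), 270--289.

\bibitem[WW1]{WW1} H. Wang and B. Williams, \emph{On some free algebras of orthogonal modular forms}, Adv. Math. \textbf{373} (2020), 107332.

\bibitem[WW2]{WW2} H. Wang and B. Williams, \emph{Modular forms with poles on hyperplane arrangements}, arXiv:2112.06524.

\bibitem[Yo]{Yo} K.-I. Yoshikawa, \emph{K3 surfaces with involution, equivariant analytic torsion, and automorphic forms on the moduli space}, Invent. Math. \textbf{156} (2004), 53--117.

\end{thebibliography}

\end{document}
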